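\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Hp}{\mathcal H_p}
\newcommand{\hatHp}{\hat{\mathcal H}_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\uo}{\underline\omega}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\smallmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\M}{M}
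\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The $p$-adic Shimura-Maass operator by equivariance]
{The $p$-adic Shimura-Maass operator on Mumford curves, by equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo proved that Franc's $p$-adic Shimura-Maass operator comes from a
canonical splitting of the Hodge filtration on the $p$-adic upper half plane.
We give a short proof, in which the Hodge filtration is computed by
differentiating its equivariance under translations and dilations. We also
show that the splitting is the only one which commutes with $\SL_2(\Q_p)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short construction of the splitting of the Hodge filtration
which underlies the $p$-adic Shimura-Maass operator on Mumford curves.

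Up to a constant, the real analytic Shimura-Maass operator of weight $k$ is
$\frac{\partial}{\partial z}+\frac{k}{z-\bar z}$. Shimura \cite{Shimura}
proved that its iterates, applied to an algebraic modular form, take algebraic
values at CM points after division by a period. Katz \cite{Katz} obtained the
operator by composing the Gauss-Manin connection with the real analytic
splitting of the Hodge filtration, and obtained a $p$-adic operator on the
ordinary locus from the unit root splitting. For constructions beyond the
ordinary locus, see Kriz \cite{Kriz} and Andreatta-Iovita \cite{AI}.

For Shimura curves uniformized by the $p$-adic upper half plane, Franc
\cite{Franc} introduced
\[
\delta_k=\frac{\partial}{\partial z}+\frac{k}{z-z^*},\qquad
\delta_k^r=\delta_{k+2r-2}\circ\dots\circ\delta_{k+2}\circ\delta_k .
\]
Here $z$ varies in $L-\Q_p$, where $L$ is the completed maximal unramified
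extension of $\Q_p$, and $z^*$ is the image of $z$ under Frobenius. He proved
an analogue of Shimura's theorem and asked whether $\delta_k$ also comes from
a splitting. Longo \cite{Longo} showed that it does. Function field analogues
of Franc's theory are developed in \cite{CG} and \cite{GV}.

We now set up the statement. Let $\Hp$ be the $p$-adic upper half plane over
$L$, so that $\Hp(L)=L-\Q_p$, and let $\cA$ be its ring of rigid analytic
functions. Let $\cA^*$ be the $\cA$-algebra of functions on $\Hp(L)$ generated
by $z^*$ and $1/(z-z^*)$. Let $D$ be the quaternion division algebra over
$\Q_p$, let $\cG$ be Drinfel'd's universal special formal $\cO_D$-module, and
let $e$ be any idempotent of rank one in $D\otimes_{\Q_p}L\simeq\M_2(L)$, for
instance the one used in \cite{Longo}. Consider the vector bundles
\[
\uo=e\cdot\uo_\cG^{\mathrm{rig}}\ \subset\
\cL=e\cdot\mathcal H^1_\dR(\cG)^{\mathrm{rig}}
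\]
on $\Hp$, and put
\[
w^*=H^0(\Hp,\uo)\otimes_\cA\cA^*,\qquad
\Lambda^*=H^0(\Hp,\cL)\otimes_\cA\cA^*.
\]
An $\cA^*$-linear map $\Psi:\Lambda^*\to w^*$ has a fiber
$\Psi_z:\cL_z\to\uo_z$ at each $z\in\Hp(L)$. The group $G=\SL_2(\Q_p)$ acts on
both bundles, and we call $\Psi$ \emph{equivariant} if
$\gamma\circ\Psi_z=\Psi_{\gamma z}\circ\gamma$ for all $z$ and all
$\gamma\in G$.

\begin{theorem}\label{main}
The map $w^*\to\Lambda^*$ has a unique equivariant $\cA^*$-linear splitting
$\Psi_p:\Lambda^*\to w^*$. Explicitly, $\cL$ has a horizontal basis $x,y$ such
that $\tau=zx+y$ generates $\uo$, and
\begin{equation}\label{formula}
\Psi_p(fx+gy)=\frac{f-gz^*}{z-z^*}\,\tau\qquad(f,g\in\cA^*).
\end{equation}
\end{theorem}

The existence of this splitting is the main result of Longo's paper
\cite[Theorem 1.1]{Longo}; Remark \ref{same} checks that his splitting is
$\Psi_p$. The uniqueness gives a precise meaning to the word ``canonical'' in
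his statement. His two applications follow, as we show in
\S\ref{sec operator} and Section \ref{sec CM}.

\begin{corollary}\label{coro1}
Let $\Theta_p$ be the Shimura-Maass operator attached to $\Psi_p$. There is a
constant $t\in L^\times$ such that, for all $f\in\cA^*$ and $k,r\geq0$,
\[
\Theta_p^r(f\tau^k)=t^{-r}\,\delta_k^r(f)\,\tau^{k+2r}.
\]
\end{corollary}

\begin{corollary}\label{coro2}
Suppose that $z\in\Hp(L)$ lies above a CM point of a Shimura curve $\cC$
uniformized by $\Hp$. There is $\Omega_z\in\C_p^\times$ such that
\[
\frac{\delta_k^r(f)(z)}{t^r\,\Omega_z^{k+2r}}\in\bar\Q
\]
for all $k,r\geq 0$ and every $f$ which comes from a modular form of weight
$k$ on $\cC$ defined over $\bar\Q$.
\end{corollary}

The substance of Theorem \ref{main} is that the Hodge line is spanned by
$zx+y$, where $z$ is the standard coordinate. Longo derives this from
Faltings' description of the filtered $F$-isocrystal of $\cG$
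(\cite[\S5]{Faltings}, \cite[Lemma 5.10]{IS}), from Teitelbaum's universal
rigid data \cite{Tei}, and from a comparison of crystalline cohomology with
the modules $\eta$ which occur in the proof of Drinfel'd's theorem.
Vanhaecke \cite{Van}, in the course of reproving Drinfel'd's theorem,
determines the period map using vector bundles on the Fargues-Fontaine curve.

We need none of these results. The proof of Theorem \ref{main} uses only the
two inputs which define its objects: the statement of Drinfel'd's theorem,
with its group action, and the Dieudonn\'e crystal. The Hodge line gives an
equivariant analytic map $\pi:\Hp\to\mathbb P^1$. Translations force $\pi'=1$
and dilations force $z\pi'=\pi$, so $\pi(z)=z$. No Frobenius structure on the
crystal, and no Cartier theory, enters this computation.

Several ideas are borrowed. The map $\pi$ is the period map of Rapoport and
Zink \cite[Chapter 5]{RZ}, and Lemma \ref{trivial} is a special case of their
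construction. We do not claim the principle that an equivariant map from a
Drinfel'd space to projective space must be the inclusion: we remember it in
connection with Berkovich \cite{Berk} and with Drinfel'd's example in
\cite{RZ}, although we have not verified the precise attribution. Formula
\eqref{formula} is Longo's, Lemma \ref{identity} is a variant of
\cite[Proposition 4.3.3]{Franc}, and the argument at CM points is Katz's. Our
contribution is the direct route to the splitting, together with its
uniqueness. The results of \cite{Longo} on generalized Heegner cycles are not
discussed here.

\section{The splitting on the $p$-adic upper half plane}

Let $W$ be the valuation ring of $L$, and let $\hatHp$ be the standard formal
model of $\Hp$ over $W$. The space $\Hp$ is a smooth, geometrically connected
rigid curve with $\Hp(\C_p)=\C_p-\Q_p$, on which
$\gamma=\smallmat abcd\in G$ acts by $\gamma z=(az+b)/(cz+d)$.

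\subsection{Drinfel'd's theorem}

Fix a special formal $\cO_D$-module $\Phi$ over $\bar{\mathbb F}_p$; it is a
$p$-divisible group of dimension $2$ and height $4$. We use Drinfel'd's
theorem in the following form (\cite{Dr}, \cite[Ch.~II, \S\S8--9]{BC}; see
also \cite[\S1]{KR}).

\begin{quote}
The formal scheme $\hatHp$ represents the functor of pairs $(X,\rho)$, where
$X$ is a special formal $\cO_D$-module of height $4$ over a $W$-algebra $R$ in
which $p$ is nilpotent, and $\rho:\Phi_{R/p}\to X_{R/p}$ is an $\cO_D$-linear
quasi-isogeny of height $0$. For a suitable identification
$\End_{\cO_D}(\Phi)\otimes\Q=\M_2(\Q_p)$, the action of $\gamma\in G$ on
$\hatHp$ is $(X,\rho)\mapsto(X,\rho\circ\gamma^{-1})$.
\end{quote}

Some authors let $\gamma$ act on $\Hp$ through ${}^t\gamma^{-1}$. On $G$ this
is conjugation by a fixed matrix, so it only changes the identification.

Let $(\cG,\rho)$ be the universal pair. The last assertion of the theorem says
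that there are $\cO_D$-linear isomorphisms $\iota_\gamma:\cG\to\gamma^*\cG$
with
\begin{equation}\label{action}
\gamma^*\rho=\iota_\gamma\circ\rho\circ\gamma^{-1}.
\end{equation}
These define the action of $G$ on $\cL$, which therefore preserves $\uo$.

\subsection{De Rham cohomology of the universal module}

We recall the basic properties of the Dieudonn\'e crystal \cite[\S3.3]{BBM}.
Let $R$ be a flat $W$-algebra, topologically of finite type. Evaluating the
crystal on $R$ gives a contravariant $\Z_p$-linear functor
$X\mapsto\DD(X)_R$ from $p$-divisible groups over $R/p$ to locally free
$R$-modules. It commutes with base change in $R$, and the rank of $\DD(X)_R$
is the height of $X$. The crystal structure gives a connection $\nabla$ on
$\DD(X)_R[1/p]$, functorial in $X$, which is $1\otimes d$ when $X$ comes from
$\bar{\mathbb F}_p$.

On an open $\Spf R\subset\hatHp$, the sheaf $\mathcal H^1_\dR(\cG)$ is
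$\DD(\cG_{R/p})_R$ and $\nabla$ is the Gauss-Manin connection. The Hodge
filtration is the functorial exact sequence
\begin{equation}\label{Hodge}
0\longrightarrow\uo_\cG\longrightarrow\mathcal H^1_\dR(\cG)
\longrightarrow\Lie\cG^\vee\longrightarrow0
\end{equation}
of locally free modules of ranks $2$, $4$, $2$
\cite[Corollaire 3.3.5]{BBM}.

After $p$ is inverted, these are modules over
$D\otimes_{\Q_p}L\simeq\M_2(L)$, so applying $e$ halves their ranks. Thus
$\uo$ is a line subbundle of the rank two bundle $\cL$. For the same reason
\[
V=e\cdot\DD(\Phi)_W[1/p]
\]
has dimension $2$ over $L$.

For $g\in\M_2(\Q_p)$, let $\bar g$ be the adjugate matrix, and let $g$ act on
$V$ by $\DD(\bar g)$. Both $g\mapsto\bar g$ and $\DD$ reverse products, so $V$
becomes a left $\M_2(L)$-module of dimension $2$. It is therefore the standard
module. Choose a basis $x,y$ of $V$ in which each $g$ acts by its own matrix:
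\[
\smallmat abcd x=ax+cy,\qquad \smallmat abcd y=bx+dy.
\]

\begin{lemma}\label{trivial}
The quasi-isogeny $\rho$ identifies $(\cL,\nabla)$ with
$(V\otimes_L\cO_{\Hp},1\otimes d)$. Under this identification, the map
$\cL_z\to\cL_{\gamma z}$ induced by $\gamma\in G$ is $v\mapsto\gamma v$.
\end{lemma}

\begin{proof}
On an affine open $\Spf R\subset\hatHp$, both $p^n\rho$ and $p^n\rho^{-1}$ are
homomorphisms for large $n$. By functoriality we get a horizontal, $D$-linear
isomorphism
\[
\DD(\rho):\DD(\cG_{R/p})_R[1/p]\longrightarrow
\DD(\Phi_{R/p})_R[1/p]=\DD(\Phi)_W\otimes_WR[1/p].
\]
These isomorphisms glue, and applying $e$ gives the first claim. The element
$\gamma$ acts on $\cL$ by $\DD(\iota_\gamma)^{-1}$, and \eqref{action} gives
\[
\DD(\gamma^*\rho)\circ\DD(\iota_\gamma)^{-1}
=\DD(\gamma^{-1})\circ\DD(\rho).
\]
Since $\gamma^{-1}=\bar\gamma$, this is the second claim.
\end{proof}

\subsection{The Hodge line}

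From now on we regard each fiber $\uo_z$ as a line in $V$, with scalars
extended to the field of definition of $z$. By Lemma \ref{trivial},
\begin{equation}\label{equivariance}
\uo_{\gamma z}=\gamma\,\uo_z\qquad(\gamma\in G).
\end{equation}

\begin{proposition}\label{line}
The section $\tau=zx+y$ generates $\uo$.
\end{proposition}

\begin{proof}
The line subbundle $\uo\subset V\otimes_L\cO_{\Hp}$ defines a rigid analytic
map $\pi:\Hp\to\mathbb P^1$. The line $\uo_z$ is spanned by $\pi(z)x+y$ if
$\pi(z)\neq\infty$, and by $x$ otherwise. By \eqref{equivariance} we have
$\pi(\gamma z)=\gamma\pi(z)$.

Let $z\in\Hp(\C_p)$, and suppose first that $\pi(z)\neq\infty$, so that $\pi$
is a convergent power series near $z$. Taking $\gamma=\smallmat1b01$ and
$\gamma=\smallmat a00{1/a}$, we get
\[
\pi(z+b)=\pi(z)+b\quad(b\in\Q_p),\qquad
\pi(a^2z)=a^2\pi(z)\quad(a\in\Q_p^\times).
\]
Differentiating at $b=0$ and at $a=1$ gives $\pi'(z)=1$ and
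$z\pi'(z)=\pi(z)$. Hence $\pi(z)=z$.

If $\pi(z)=\infty$, then $\gamma=\smallmat0{-1}10$ gives $\pi(-1/z)=0$. The
first case, applied to $-1/z$, then gives $-1/z=0$, which is impossible.
So $\pi(z)=z$ at every point, and the claim follows because $\Hp$ is reduced.
\end{proof}

\subsection{Functions of $z$ and $z^*$}

The next lemma is not needed for the existence of the splitting. It gives the
uniqueness, and it shows that $\partial/\partial z$ is well defined on
$\cA^*$. Let $\Q_{p^2}\subset L$ be the unramified quadratic extension of
$\Q_p$.

\begin{lemma}\label{identity}
If $P\in\cA[Y]$ satisfies $P(z,z^*)=0$ for all $z\in\Q_{p^2}-\Q_p$, then
$P=0$.
\end{lemma}

\begin{proof}
Let $s\in\Q_{p^2}^\times$ satisfy $s^*=-s$. On $s+\Q_p$ we have $z^*=z-2s$.
So the rigid analytic function $P(z,z-2s)$ vanishes on a set which accumulates
at $s$, and it is zero because $\Hp$ is a smooth connected curve. There are
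infinitely many choices of $s$. Hence, for every $z$, the polynomial $P(z,Y)$
has infinitely many roots.
\end{proof}

Every element of $\cA^*$ has the form $P(z,z^*)/(z-z^*)^n$. The lemma shows
that it is determined by its values on $\Q_{p^2}-\Q_p$, and that
$Y\mapsto z^*$ identifies $\cA[Y,(z-Y)^{-1}]$ with $\cA^*$. In particular
$d/dz$ extends uniquely to a derivation $\partial=\partial/\partial z$ of
$\cA^*$ with $\partial z^*=0$.

\subsection{Splitting the Hodge filtration}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Lemma \ref{trivial} and Proposition \ref{line}, the
sections $x,y$ are horizontal, $\Lambda^*=\cA^*x\oplus\cA^*y$, and
$w^*=\cA^*\tau$. Formula \eqref{formula} defines an $\cA^*$-linear map
$\Psi_p$ with $\Psi_p(\tau)=\tau$, so $\Psi_p$ is a splitting. Its kernel is
generated by
\[
\tau^*=z^*x+y.
\]
Its fiber at $z$ is thus the projection of $V$ onto $\uo_z$ along $\uo_{z^*}$,
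a description which involves no choice of basis. Since
$(\gamma z)^*=\gamma(z^*)$ for $\gamma\in G$, equivariance follows from
\eqref{equivariance}.

\emph{Uniqueness.} Let $\Psi$ be an equivariant splitting, and let
$z\in\Q_{p^2}-\Q_p$. Choose $u\in\Q_{p^2}$ of norm $1$ with $u\neq\pm1$, and
write $uz=az+b$, $u=cz+d$ with $a,b,c,d\in\Q_p$. The matrix
$\gamma=\smallmat abcd$ has the eigenlines $\uo_z$ and $\uo_{z^*}$ in $V$,
with the distinct eigenvalues $u$ and $u^*$. In particular $\gamma\in G$ and
$\gamma z=z$. The kernel of $\Psi_z$ is then a $\gamma$-stable line different
from $\uo_z$, so it is $\uo_{z^*}$. Hence $\Psi$ and $\Psi_p$ agree on
$\Q_{p^2}-\Q_p$, and $\Psi=\Psi_p$ by Lemma \ref{identity}.
\end{proof}

\begin{remark}\label{same}
Longo defines his splitting by formula \eqref{formula}, for a horizontal basis
$x_1,y_1$ (denoted $dx,dy$ in \cite[\S4.8]{Longo}) such that $zx_1+y_1$
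generates $\uo$. All such bases give the same map. Indeed, write
$zx_1+y_1=h\tau$ with $h\in\cA^\times$. Differentiating twice gives
$0=h''\tau+2h'x$, so $h'=0$. Differentiating once then gives $x_1=hx$, whence
$y_1=hy$ and $z^*x_1+y_1=h\tau^*$.
\end{remark}

\subsection{The operator attached to the splitting}\label{sec operator}

Fix a perfect alternating horizontal pairing $\langle\,,\rangle$ on $\cL$. In
the applications it is the one given by a polarization whose Rosati involution
fixes $e$. Since $x$ and $y$ are horizontal, $t=\langle y,x\rangle$ is a
constant in $L^\times$. As $\nabla\tau=x\otimes dz$, the Kodaira-Spencer map
$\KS:\uo^{\otimes2}\to\Omega^1_{\Hp}$ is given by
\[
\KS(\tau^2)=\langle\tau,\nabla\tau\rangle=t\,dz .
\]
In particular it is an isomorphism.

Let $\partial$ act on the coefficients of $\Sym\Lambda^*=\cA^*[x,y]$. The
$dz$-component of the Gauss-Manin connection, followed by $\KS^{-1}$, is then
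\[
\tilde\nabla=t^{-1}\tau^2\partial:
\Sym^k\Lambda^*\longrightarrow\Sym^{k+2}\Lambda^*.
\]
The splitting $\Psi_p$ extends to the homomorphism of $\cA^*$-algebras
$\Sym\Lambda^*=\cA^*[\tau,\tau^*]\to\cA^*[\tau]$ which fixes $\tau$ and kills
$\tau^*$. Following Katz's recipe, the Shimura-Maass operator attached to
$\Psi_p$ is
\[
\Theta_p=\Psi_p\circ\tilde\nabla:
(w^*)^{\otimes k}\longrightarrow(w^*)^{\otimes(k+2)}.
\]

\begin{proof}[Proof of Corollary \ref{coro1}]
We have $\partial\tau^*=0$ and $\partial\tau=x=(\tau-\tau^*)/(z-z^*)$. So
$\tilde\nabla$ preserves the ideal $(\tau^*)$, and
\[
\tilde\nabla(f\tau^k)\equiv
t^{-1}\Bigl(\partial f+\frac{kf}{z-z^*}\Bigr)\tau^{k+2}\pmod{\tau^*}.
\]
Induction on $r$ gives
\begin{equation}\label{iterate}
\Theta_p^r(f\tau^k)=\Psi_p\bigl(\tilde\nabla^r(f\tau^k)\bigr)
=t^{-r}\,\delta_k^r(f)\,\tau^{k+2r},
\end{equation}
as claimed.
\end{proof}

\section{Values at CM points on Shimura curves}\label{sec CM}

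Fix embeddings of $\bar\Q$ into $\C$ and $\C_p$. Let $\mathcal B$ be an
indefinite quaternion algebra over $\Q$ ramified at $p$. Let $\cC$ be a
Shimura curve for $\mathcal B$, with level structure prime to $p$, which
carries a universal false elliptic curve $A$. As in \cite[\S2]{Longo}, take
$e\in\mathcal B\otimes_\Q M$ fixed by the Rosati involution, where
$M\subset L$ is a number field. The bundle $e\cdot\mathcal H^1_\dR(A/\cC)$,
its Hodge line, its Gauss-Manin connection and its polarization pairing are
then defined over $\bar\Q$.

By the Cerednik-Drinfel'd theorem (\cite{Dr}, \cite[Ch.~III, \S5]{BC}), there
is a uniformization $\Hp\to\cC_L^{\mathrm{rig}}$. It is a local isomorphism,
and it comes from a map of formal models under which $A[p^\infty]$ pulls back
to $\cG$ with its quaternionic action. The de Rham cohomology of an abelian
scheme is that of its $p$-divisible group \cite[\S3.3]{BBM}, so the data above
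pull back to $\cL$, $\uo$, $\nabla$ and a pairing as in \S\ref{sec operator}.

A modular form $F$ of weight $k$ on $\cC$ over $\bar\Q$ therefore pulls back
to $f\tau^k$, where $f$ is rigid analytic over a finite extension of $L$. We
extend the operators of \S\ref{sec operator} linearly to such coefficients.
The identity $\gamma\tau(z)=(cz+d)\tau(\gamma z)$ shows that invariance of
$f\tau^k$ under $\gamma\in G$ is the usual condition
$f(\gamma z)=(cz+d)^kf(z)$.

\begin{proof}[Proof of Corollary \ref{coro2}]
Let $P\in\cC(\bar\Q)$ be the image of $z$. As $P$ is a CM point, $A_P$ has an
endomorphism $\alpha\notin\Z$ which commutes with the quaternionic action. It
acts on the plane $E=e\cdot H^1_\dR(A_P/\bar\Q)$ by a non-scalar map which
preserves the Hodge line.

The endomorphism $\alpha$ also acts on $\cG_z$, over the integers of a finite
extension of $L$. Quasi-isogenies lift uniquely along nilpotent thickenings
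\cite[Chapter 2]{RZ}, so $\rho^{-1}\alpha\rho$ comes from an element of
$\M_2(\Q_p)$. Thus the matrix of $\alpha$ in the basis $x,y$ has entries in
$\Q_p$. It preserves the line spanned by $zx+y$ and hence, applying Frobenius,
the line spanned by $z^*x+y$. The kernel of $\Psi_{p,z}$ is therefore the
second eigenline of $\alpha$, and $\Psi_{p,z}$ is defined over $\bar\Q$ as a
projection of $E$.

Choose a generator $\omega_P$ of the Hodge line of $E$, and define $\Omega_z$
by $\omega_P=\Omega_z\tau(z)$. The operator $\tilde\nabla$ is algebraic on
$\cC$, so $(\tilde\nabla^rF)(P)\in\Sym^{k+2r}E$. Its image under $\Psi_{p,z}$
lies in $\bar\Q\cdot\omega_P^{k+2r}$. By \eqref{iterate}, this image is
\[
\frac{\delta_k^r(f)(z)}{t^r\,\Omega_z^{k+2r}}\;\omega_P^{k+2r},
\]
which proves the corollary.
\end{proof}

\begin{remark}
The antiholomorphic line in $E\otimes_{\bar\Q}\C$ is also stable under
$\alpha$, so the real analytic splitting $\Psi_\infty$ at $P$ is the same
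projection of $E$. Hence $\Psi_p(\tilde\nabla^rF)$ and
$\Psi_\infty(\tilde\nabla^rF)$ take the same value at $P$. This is the
comparison of the two Shimura-Maass operators in \cite[\S5.4]{Longo}, where
the period $\Omega_z$ is left implicit.
\end{remark}

\end{document}
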